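\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Conjecture}[Proposition]{Conjecture}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\Val}{Val}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{A short proof of Fu's power series conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu conjectured, and Bernig proved, that the relations in the algebra of invariant valuations on a complex space form are homogeneous components of $\log(1+t+s+\tau(\lambda))$, where $\tau$ is Tutte's generating series for planar triangulations. We deduce this from the known isomorphism with the flat case by factoring $1+t+s+\tau(\lambda)$. The factorization is explicit and is checked by hand in a few lines. One of the factors is a two-variable generating series of Tamari intervals.
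\end{abstract}

\thanks{{\it MSC classification}: 53C65, 05A15}
\maketitle

\section{Background and main result}

Smooth valuations on a manifold form a commutative algebra under the Alesker product \cite{alesker_product, alesker_fu}. On a complex space form, the subalgebra of isometry invariant valuations has finite dimension and governs the kinematic formulas \cite{bernig_fu, bernig_fu_solanes}. One therefore wants to describe it by generators and relations.

For $n\geq 1$ and $\lambda \in \R$, let $\CP^n_\lambda$ be the complex space form of complex dimension $n$ and holomorphic sectional curvature $4\lambda$. We write $\V^n_\lambda=\V(\CP^n_\lambda)^{G_\lambda}$ for the algebra of smooth valuations invariant under its group $G_\lambda$ of holomorphic isometries. It contains a multiple $t$ of the first intrinsic volume, and a valuation $s$ obtained by integrating the Euler characteristic of complex hyperplane sections. We normalize both as in \cite{bernig_fu_solanes}. They are nilpotent, so evaluation of power series defines an algebra morphism
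\begin{displaymath}
\Phi_\lambda:\R[[t,s]] \to \V^n_\lambda.
\end{displaymath}

The flat algebra $\V^n_0=\Val^{\mathrm U(n)}$ is graded, with degrees ranging from $0$ to $2n$ and with $\deg t=1$, $\deg s=2$. It was determined by Fu.

\begin{Theorem}[{\cite[Theorem 3.1]{fu_unitary}}] \label{thm_flat}
Let $f_k(t,s)$ be the component of degree $k$ of $\log(1+t+s)$. Then $\Phi_0$ induces an isomorphism
\begin{displaymath}
\R[t,s]/(f_{n+1},f_{n+2}) \cong \Val^{\mathrm U(n)}.
\end{displaymath}
\end{Theorem}

To pass to the curved case, regard $\lambda$ as a third variable and give the monomial $t^as^b\lambda^i$ the degree $a+2b-2i$. For $p \in \R[[t,s,\lambda]]$, let $[p]_k$ be the sum of the terms of degree $k$ in $p$. In $[p]_k$, each $t^as^b$ occurs with at most one power of $\lambda$. Hence we may substitute any real number for $\lambda$ in $[p]_k$ and obtain an element of $\R[[t,s]]$.

\begin{Conjecture}[Fu's power series conjecture, {\cite[Conjecture 6.14]{fu_lectures}}] \label{conj_fu}
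Put
\begin{displaymath}
\tau(\lambda):=\sum_{i \geq 1} \frac{2(4i+1)!}{(i+1)!(3i+2)!}\lambda^i, \qquad
\bar f_k^\lambda:=\big[\log(1+t+s+\tau(\lambda))\big]_k.
\end{displaymath}
Then $\V^n_\lambda \cong \R[[t,s]]/(\bar f^\lambda_{n+1},\bar f^\lambda_{n+2})$.
\end{Conjecture}

The coefficients $1,3,13,68,\ldots$ of $\tau$ count planar triangulations, by a theorem of Tutte \cite{tutte}, and intervals in the Tamari lattices, by a theorem of Chapoton \cite{chapoton}.

Bernig, Fu and Solanes later related the curved algebra to the flat one. Their result does not involve $\tau$ and left the conjecture open.

\begin{Theorem}[{\cite[Theorem 3.17]{bernig_fu_solanes}}] \label{thm_iso}
For every $\lambda \in \R$ there is an algebra isomorphism $I_\lambda:\Val^{\mathrm U(n)} \to \V^n_\lambda$ with $I_\lambda(t)=t\sqrt{1-\lambda s}$ and $I_\lambda(s)=s$.
\end{Theorem}

Starting from Theorems \ref{thm_flat} and \ref{thm_iso}, Bernig \cite{bernig} settled the conjecture in the following form. Our aim is a much shorter proof from the same starting point.

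\begin{MainTheorem}[Bernig] \label{mainthm}
Conjecture \ref{conj_fu} holds. More precisely, for all $n \geq 1$ and $\lambda \in \R$, the morphism $\Phi_\lambda$ is onto, and its kernel is generated by $\bar f^\lambda_{n+1}$ and $\bar f^\lambda_{n+2}$. The kernel contains all $\bar f^\lambda_k$ with $k>n$ and all monomials $t^as^b$ of degree $>2n$.
\end{MainTheorem}

In particular, $\V^n_\lambda$ is also the quotient of the polynomial ring $\R[t,s]$ by these monomials and the truncations of $\bar f^\lambda_{n+1}, \bar f^\lambda_{n+2}$.

The proof in \cite{bernig} has three parts. Alesker--Poincar\'e duality, the template method and the summation of a family of binomial series reduce the vanishing of the $\bar f_k^\lambda$ to a degree bound for a certain square root. The bound is derived from differential equations of orders four and five, which are found by computer algebra. Finally, Alesker's filtration shows that there are no further relations.

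Here we use instead a factorization
\begin{equation} \label{eq_factorization}
1+t+s+\tau(\lambda)=u \cdot \left(1+\frac{t}{u}+\frac{\sigma}{u^2}\right), \qquad \sigma:=\frac{s}{1-\lambda s},
\end{equation}
in which the series $u$ has no terms of positive degree. Taking logarithms expresses the $\bar f^\lambda_k$ in terms of the known relations $f_k(t,\sigma)$ by a triangular system. This shows at the same time that they vanish and that they generate. Besides Theorems \ref{thm_flat} and \ref{thm_iso}, the only result we use is the Lagrange inversion formula.

The substitution $\sigma$ and the idea of looking for a series without terms of positive degree come from \cite{bernig}. Indeed, Proposition \ref{prop_u} below is the degree bound \cite[Proposition 3.3]{bernig} in other variables. What is new is its use through \eqref{eq_factorization}, and its proof by an explicit formula. That formula is suggested by the quadratic method of map enumeration \cite{brown, tutte}; an equivalent equation is solved by a rational parametrization in \cite[Section 3]{bmfpr}.

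Bernig asked in \cite{bernig} for a more direct connection between the conjecture and the objects counted by $\tau$. Remark \ref{rem_tamari}, which is not needed for the proof, gives one on the level of generating series: \eqref{eq_factorization} is Chapoton's functional equation for Tamari intervals.

\section{The ideal of relations}

In this section $\lambda$ is a real number. Let $\m:=(t,s)$ be the maximal ideal of $\R[[t,s]]$, and set
\begin{displaymath}
J:=\ker \Phi_\lambda, \qquad g_k:=f_k(t,\sigma).
\end{displaymath}
We first restate Theorems \ref{thm_flat} and \ref{thm_iso} in terms of the $g_k$; compare \cite[Proposition 2.1]{bernig}.

\begin{Proposition} \label{prop_ideal}
The morphism $\Phi_\lambda$ is onto, $J=(g_{n+1},g_{n+2})$, and $J$ contains all monomials of degree $>2n$. Moreover, $g_k \in \m J$ for $k \geq n+3$.
\end{Proposition}

\begin{proof}
For $\lambda=0$, the first sentence follows from Theorem \ref{thm_flat} and the vanishing of $\Val^{\mathrm U(n)}$ in degrees $>2n$. In general, let $\psi$ be the automorphism of $\R[[t,s]]$ given by $t \mapsto t\sqrt{1-\lambda s}$, $s \mapsto s$. Theorem \ref{thm_iso} gives $\Phi_\lambda \circ \psi=I_\lambda \circ \Phi_0$, so $\Phi_\lambda$ is onto and $J=\psi(\ker \Phi_0)$. The first sentence now follows, since $\psi$ multiplies each monomial by a unit and, by homogeneity, $\psi(f_k)=(1-\lambda s)^{k/2}g_k$.

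Applying $t\partial_t+2s\partial_s$ to $\log(1+t+s)$ gives $(1+t+s)\sum_k kf_k=t+2s$. The part of degree $k \geq 3$ of this identity is Fu's recursion \cite{fu_unitary}. With $\sigma$ in place of $s$ it reads
\begin{displaymath}
kg_k=-(k-1)\,t\,g_{k-1}-(k-2)\,\sigma g_{k-2}.
\end{displaymath}
As $t,\sigma \in \m$, induction yields $g_k \in \m J$ for $k \geq n+3$.
\end{proof}

\section{Factoring under the logarithm}

Now $\lambda$ is again a variable of degree $-2$. As in \cite{bernig}, a power series is \emph{of degree $\leq d$} if all its monomials have degree at most $d$. Such bounds add under multiplication. In particular, if $u$ is of degree $\leq 0$ and has constant term $1$, then $u^{-1}$ and $\log u$ are of degree $\leq 0$, because they are power series in $u-1$.

\begin{Proposition} \label{prop_u}
There is a series $u \in \R[[s,\lambda]]$ of degree $\leq 0$, with constant term $1$, such that
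\begin{equation} \label{eq_u}
u+\frac{\sigma}{u}=1+s+\tau(\lambda).
\end{equation}
\end{Proposition}

The series $u$ will be written down in Section \ref{sec_u}.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Adding $t$ to \eqref{eq_u} gives \eqref{eq_factorization}. We take logarithms and use the homogeneity of $f_m$ to obtain, in $\R[[t,s,\lambda]]$,
\begin{align*}
\log(1+t+s+\tau(\lambda)) & =\log u+\sum_{m \geq 1} f_m\left(\frac{t}{u},\frac{\sigma}{u^2}\right)\\
& =\log u+\sum_{m \geq 1} u^{-m}g_m.
\end{align*}
Since $\sigma$ is homogeneous of degree $2$, the series $g_m=f_m(t,\sigma)$ is homogeneous of degree $m$. The series $\log u$ and $u^{-m}$ only have terms of degrees $0,-2,-4,\ldots$. Taking the part of degree $k \geq 1$, we find
\begin{equation} \label{eq_triangular}
\bar f_k^\lambda=[u^{-k}]_0\, g_k+\sum_{j \geq 1} [u^{-k-2j}]_{-2j}\, g_{k+2j}.
\end{equation}
Every monomial $t^as^b\lambda^i$ of $g_m$ satisfies $a+2b \geq m$, so a given $t^as^b$ occurs in only finitely many summands. Thus \eqref{eq_triangular} remains valid in $\R[[t,s]]$ when $\lambda$ is replaced by a real number, which we do from now on.

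Let $k>n$. By Proposition \ref{prop_ideal}, each term of the sum over $j$ lies in $\m J$. So does the whole sum, because a sufficiently late tail lies in $\m^{2n+2} \subset \m J$. The factor $[u^{-k}]_0$ is a power series in $\lambda s$ with constant term $1$, and $g_k \in J$. Therefore
\begin{displaymath}
\bar f_k^\lambda \equiv g_k \pmod{\m J} \qquad \text{for all } k>n.
\end{displaymath}
In particular $\bar f^\lambda_k \in J$. Since $J=(g_{n+1},g_{n+2})$, the cases $k=n+1,n+2$ say that
\begin{displaymath}
\begin{pmatrix} \bar f^\lambda_{n+1}\\ \bar f^\lambda_{n+2} \end{pmatrix}
=(\mathrm{Id}+M)\begin{pmatrix} g_{n+1}\\ g_{n+2} \end{pmatrix}
\end{displaymath}
for a $2 \times 2$ matrix $M$ with entries in $\m$. The determinant of $\mathrm{Id}+M$ is a unit, hence $(\bar f^\lambda_{n+1},\bar f^\lambda_{n+2})=J$. The remaining assertions are part of Proposition \ref{prop_ideal}.
\end{proof}

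\section{Proof of Proposition \ref{prop_u}} \label{sec_u}

Let $B=1+\lambda+4\lambda^2+\cdots \in \R[[\lambda]]$ be the solution of
\begin{equation} \label{eq_B}
B=1+\lambda B^4.
\end{equation}
The next lemma is a form of Tutte's parametrization of $\tau$ \cite{tutte}; see also \cite{chapoton}. We include the proof.

\begin{Lemma} \label{lemma_tutte}
We have $1+\tau(\lambda)=2B^2-B^3$.
\end{Lemma}

\begin{proof}
Both sides have constant term $1$. For $i,r \geq 1$, Lagrange inversion applied to $B-1$ shows that the coefficient of $\lambda^i$ in $B^r$ is
\begin{displaymath}
\frac{r}{i}\binom{4i+r-1}{i-1}=\frac{r(4i+r-1)!}{i!(3i+r)!}.
\end{displaymath}
Hence the coefficient of $\lambda^i$ in $2B^2-B^3$ is
\begin{displaymath}
\frac{4(4i+1)!}{i!(3i+2)!}-\frac{3(4i+2)!}{i!(3i+3)!}
=\frac{(4i+1)!}{(i+1)!(3i+2)!}\big(4(i+1)-(4i+2)\big),
\end{displaymath}
and the last factor equals $2$.
\end{proof}

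\begin{proof}[Proof of Proposition \ref{prop_u}]
Put
\begin{displaymath}
z:=\frac{\lambda B^2}{1-\lambda s}, \qquad c:=\frac{1-\sqrt{1-4z}}{2}=z+z^2+2z^3+\cdots,
\end{displaymath}
so that $c(1-c)=z$, and define
\begin{displaymath}
u:=B^2+(s-B^3)\,c, \qquad v:=B^2+(s-B^3)(1-c).
\end{displaymath}
The series $z$ is of degree $\leq -2$, hence so is $c$, while $s-B^3$ is of degree $\leq 2$. Thus $u$ is of degree $\leq 0$, and its constant term is $1$. By Lemma \ref{lemma_tutte},
\begin{displaymath}
u+v=2B^2-B^3+s=1+s+\tau(\lambda).
\end{displaymath}
It remains to check that $uv=\sigma$. From \eqref{eq_B} we have $B^2-B^3=-\lambda B^6$ and $B(1-\lambda B^3)=1$. Therefore
\begin{align*}
uv & =B^4+B^2(s-B^3)+(s-B^3)^2z\\
& =\frac{B^2}{1-\lambda s}\Big((1-\lambda s)(s-\lambda B^6)+\lambda(s-B^3)^2\Big)\\
& =\frac{B^2}{1-\lambda s}\; s\,(1-\lambda B^3)^2=\frac{s}{1-\lambda s}. \qedhere
\end{align*}
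\end{proof}

\begin{Remark} \label{rem_tamari}
View the elements of the Tamari lattices as Dyck paths, and let
\begin{displaymath}
F(x)=x+\lambda x^2+\lambda^2(x^2+2x^3)+\cdots \in \mathbb{Z}[x][[\lambda]]
\end{displaymath}
be the generating series of intervals, where $\lambda$ marks the size and $x$ marks the vertices of the lower path on the horizontal axis. Chapoton \cite{chapoton} showed that $F(1)=1+\tau(\lambda)$. His recursive decomposition of intervals, in the form given in \cite[Proposition 8]{bmfpr}, is the equation
\begin{displaymath}
F(x)=x+\lambda x F(x)\,\frac{F(x)-F(1)}{x-1}.
\end{displaymath}
For $x=\frac{1}{1-\lambda s}$ we have $\frac{\lambda x}{x-1}=\frac1s$ and $sx=\sigma$, so the equation becomes
\begin{displaymath}
F(x)+\frac{\sigma}{F(x)}=s+F(1),
\end{displaymath}
which is \eqref{eq_u}. Consequently $(F(x)-u)(F(x)-v)=0$. As $F(x)$ has constant term $1$ and $v$ has constant term $0$, we get
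\begin{displaymath}
u=F\left(\frac{1}{1-\lambda s}\right).
\end{displaymath}
Thus the component $[u]_{-2i}$ enumerates the Tamari intervals of size $i$, and the coefficients in \eqref{eq_triangular} are the homogeneous components of negative powers of their generating series.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{alesker_product}
S.~Alesker, \emph{The multiplicative structure on continuous polynomial valuations}, Geom. Funct. Anal. \textbf{14} (2004), 1--26.

\bibitem{alesker_fu}
S.~Alesker and J.~H.~G.~Fu, \emph{Theory of valuations on manifolds, III. Multiplicative structure in the general case}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1951--1981.

\bibitem{bernig}
A.~Bernig, \emph{Unitarily invariant valuations and Tutte's sequence}, Proc. Amer. Math. Soc. \textbf{149} (2021), 829--841; arXiv:2001.03372.

\bibitem{bernig_fu}
A.~Bernig and J.~H.~G.~Fu, \emph{Hermitian integral geometry}, Ann. of Math. (2) \textbf{173} (2011), 907--945.

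\bibitem{bernig_fu_solanes}
A.~Bernig, J.~H.~G.~Fu and G.~Solanes, \emph{Integral geometry of complex space forms}, Geom. Funct. Anal. \textbf{24} (2014), 403--492; arXiv:1204.0604.

\bibitem{bmfpr}
M.~Bousquet-M\'elou, \'E.~Fusy and L.-F.~Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 31; arXiv:1106.1498.

\bibitem{brown}
W.~G.~Brown, \emph{On the existence of square roots in certain rings of power series}, Math. Ann. \textbf{158} (1965), 82--89.

\bibitem{chapoton}
F.~Chapoton, \emph{Sur le nombre d'intervalles dans les treillis de Tamari}, S\'em. Lothar. Combin. \textbf{55} (2006), Art. B55f; arXiv:math/0602368.

\bibitem{fu_unitary}
J.~H.~G.~Fu, \emph{Structure of the unitary valuation algebra}, J. Differential Geom. \textbf{72} (2006), 509--533; arXiv:math/0410575.

\bibitem{fu_lectures}
J.~H.~G.~Fu, \emph{Algebraic integral geometry}, in: Integral Geometry and Valuations, Adv. Courses Math. CRM Barcelona, Birkh\"auser, Basel, 2014, 47--112; arXiv:1103.6256.

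\bibitem{tutte}
W.~T.~Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962), 21--38.

\end{thebibliography}

\end{document}
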